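\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\dist}{\mathrm{dist}_U}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\kcenter}{\textsc{Ulam Metric $k$-Center}}
\newcommand{\onecenter}{\textsc{Ulam Metric $1$-Center}}
\newcommand{\cstring}{\textsc{Closest String}}

\title{Clustering Permutations by Patience Sorting:\\
A Short Proof That Ulam $k$-Center Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ulam $k$-center problem asks whether $m$ given permutations of $n$ symbols
can be covered by $k$ balls of radius $d$ in the Ulam metric. Bai, Fomin,
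Golovach, More, and Wietheger (ICALP 2026) solved it in
$2^{\Ocal(d^2k(d+k))}\cdot mn^{1+o(1)}$ time, using derandomized random
separation and an enumeration of vertex covers.

We give a short, self-contained proof of their theorem, in which these tools are
replaced by one application of the pigeonhole principle to the piles of patience
sorting. The resulting algorithm is deterministic and runs in
$2^{\Ocal(kd\log(k+d))}\cdot mn\log n$ time. For a single center, this answers a
question of Bai et al.\ and is optimal up to the constant in the exponent under
the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

In rank aggregation, many rankings of the same items have to be summarized by one
ranking, or by a few. The task is common in voting and in web
search~\cite{DKNS01}. If no input ranking may be represented badly, the natural
summary is a \emph{center}: a permutation whose largest distance to an input is as
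small as possible. We measure distance by the Ulam metric, which counts how many
items must be taken out and reinserted to get from one ranking to another.

Bachmaier et al.~\cite{BBGH15} proved that finding an Ulam center is NP-hard.
Chakraborty, Gajjar, and Jha~\cite{CGJ21} approximated it within a factor below
$3/2$ for any fixed number of inputs, while Azgor et al.~\cite{ACC+26} recently
showed that approximation within any constant factor below $35/34$ is NP-hard for
four inputs.

The parameterized study of the problem is due to Bai et al.~\cite{BFG+26}. Their
main theorem is that clustering with $k$ centers and radius $d$ is fixed-parameter
tractable by $k+d$. To our knowledge, theirs is the only previous proof. It builds
on the search tree of Gramm, Niedermeier, and Rossmanith~\cite{GNR03} for
\cstring. For strings, the branching rule takes a few lines, because the positions
in which two strings differ are uniquely determined. Two permutations, however,
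may have very many longest common subsequences, and most of the proof
in~\cite{BFG+26} is spent on this ambiguity. This suggests the following question.
\begin{quote}
\emph{Is there a branching rule for the Ulam metric that is about as simple as the
one for the Hamming metric?}
\end{quote}

\subsection{Definitions and Main Results}

We write $\Scal_n(\Sigma)$ for the permutations of an $n$-symbol alphabet $\Sigma$
and $\dist$ for the Ulam distance. The problem is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\kcenter\\[3pt]
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
\emph{Input:} & A set $\Pi\subseteq\Scal_n(\Sigma)$ of $m$ permutations and
integers $k$ and $d$.\\
\emph{Task:} & Decide if there are $\sigma_1,\dots,\sigma_k\in\Scal_n(\Sigma)$
such that each $\pi\in\Pi$ has $\dist(\pi,\sigma_i)\le d$ for some $i$.
\end{tabular}
\end{minipage}}
\end{center}

The centers may lie outside $\Pi$. We allow them to coincide, which makes no
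difference in the nontrivial case $k<m$. We answer the question above with a rule
that has $\Ocal(d^2)$ branches per center. Table~\ref{tab:summary} compares it
with the earlier rule.

\begin{table}[ht]
\centering
\caption{The two algorithms for \kcenter.}\label{tab:summary}
\smallskip
\begin{tabular}{lll}
\toprule
 & Bai et al.~\cite{BFG+26} & This paper\\
\midrule
Which symbol to move & universal sets, vertex covers & pigeonhole principle\\
Where to move it & blocks in two colorings & near its position in the guide\\
Branches per center & $2^{\Ocal(d^2)}\log n$ & $16d^2$\\
Running time & $2^{\Ocal(d^2k(d+k))}\cdot mn^{1+o(1)}$
             & $2^{\Ocal(kd\log(k+d))}\cdot mn\log n$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Contributions and Techniques}

Our main result contains Theorem~2 of~\cite{BFG+26}, since
$kd\log(k+d)\le d^2k(d+k)$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
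There is a deterministic algorithm for \kcenter{} with running time
$2^{\Ocal(kd\log(k+d))}\cdot mn\log n$.
\end{restatable}

We keep the outer strategy of~\cite{GNR03,BFG+26}. The algorithm holds a
\emph{candidate} $\pi_c$ for an unknown center $\sigma$, and uses an uncovered
input $\pi_g$, the \emph{guide}, to bring $\pi_c$ closer to $\sigma$. From Bai et
al.\ we also take the aim of each step: find a symbol that $\pi_c$ has to move to
reach $\sigma$ but $\pi_g$ does not, and then learn its place from $\pi_g$.

The new part is how this symbol is found. We work with the dual of a longest
common subsequence, namely a partition of the alphabet into $n-\dist(\pi_c,\pi_g)$
\emph{piles}, each of which $\pi_c$ and $\pi_g$ order in opposite ways. The guide
is closer to $\sigma$ than to $\pi_c$, so it shares with $\sigma$ a subsequence
that has more symbols than there are piles. Two of these symbols lie in one pile,
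and one of the two is the symbol we want. Only $\Ocal(d)$ symbols share their pile
with another symbol, so we can try them all. The argument applies to every longest
common subsequence, so their number plays no role.

The piles are classical. They are those of patience sorting~\cite{AD99,Fre75}, and
they appear in Seidenberg's pigeonhole proof of the Erd\H{o}s--Szekeres
theorem~\cite{Sei59}. We also let a distant candidate be replaced by an input
permutation. This plays the role of opening a new cluster in~\cite{BFG+26}, and
Fischer and Habib~\cite{FH26} use a similar reset for binary strings.

For $k=1$, Theorem~\ref{thm:main} gives the running time
$d^{\Ocal(d)}\cdot(mn)^{\Ocal(1)}$ that is asked for in the conclusion
of~\cite{BFG+26}. As a complement, which is not needed for
Theorem~\ref{thm:main}, we show that this is tight under the Exponential Time
Hypothesis (ETH).

\begin{restatable}{theorem}{lowerthm}\label{thm:lower}
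Under ETH, \onecenter{} has no algorithm with running time
$2^{o(d\log d)}\cdot(mn)^{\Ocal(1)}$.
\end{restatable}

Bai et al.\ state this bound as a consequence of their reduction from \cstring.
That reduction is given for binary strings, for which single-exponential
algorithms exist~\cite{MS09,FH26}. We therefore supply one for arbitrary
alphabets.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
Let $[n]=\{1,\dots,n\}$. A permutation $\pi\in\Scal_n(\Sigma)$ is a sequence that
lists each symbol of $\Sigma$ once, and $\pi^{-1}(x)\in[n]$ is the \emph{position}
of the symbol $x$ in it. We identify a common subsequence of two permutations with
its set of symbols. Thus, it is a set that both permutations order in the same
way. The largest size of such a set for $\pi$ and $\sigma$ is $\LCS(\pi,\sigma)$.

\paragraph{Ulam distance.}
To \emph{move} a symbol is to delete it and reinsert it anywhere. The Ulam
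distance is the least number of moves that turn one permutation into the other. It
is a metric, and it is well known that
\[
  \dist(\pi,\sigma)=n-\LCS(\pi,\sigma).
\]
The following folklore fact also underlies banded algorithms for edit
distance~\cite{Ukk85}.

\begin{observation}\label{obs:shift}
If $x$ lies in a common subsequence of $\pi,\sigma\in\Scal_n(\Sigma)$ of size at
least $n-r$, then $|\pi^{-1}(x)-\sigma^{-1}(x)|\le r$.
\end{observation}

\begin{proof}
If $x$ is the $t$-th symbol of the subsequence, then both positions lie between
$t$ and $t+r$.
\end{proof}

\paragraph{Patience sorting.}
We include a proof of the next standard lemma~\cite{AD99,Fre75} for completeness.
In particular, the lemma computes the Ulam distance.

\begin{lemma}\label{lem:piles}
Given $\pi,\pi'\in\Scal_n(\Sigma)$, one can partition $\Sigma$ in
$\Ocal(n\log n)$ time into $\LCS(\pi,\pi')$ nonempty \emph{piles}, such that any
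two symbols of one pile occur in opposite orders in $\pi$ and $\pi'$.
\end{lemma}

\begin{proof}
Label each symbol $x$ with the largest size of a common subsequence that ends in
$x$, and let the piles be the classes of equal labels. If $x$ precedes $y$ in both
permutations, then $y$ has a larger label than $x$. Hence the symbols of a pile
occur in opposite orders, and the labels along a longest common subsequence take
all of the possible values $1,\dots,\LCS(\pi,\pi')$.

To compute the labels, scan $\pi$ from left to right. Maintain the least position
$t_j$ in $\pi'$ of a scanned symbol with label $j$. Then $t_1<t_2<\cdots$, because
a symbol with label $j+1$ is preceded in both permutations by one with label $j$.
The label of the next symbol $x$ is one plus the number of values $t_j$ below the
position of $x$ in $\pi'$, and binary search finds this number.
\end{proof}

\section{The Complexity of Ulam Metric \texorpdfstring{$k$}{k}-Center}

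We first give the branching rule and derive Theorem~\ref{thm:main} from it. The
lower bound follows in Section~\ref{sec:lower}.

\subsection{Fixed-Parameter Tractability by \texorpdfstring{$k+d$}{k+d}}

The rule either brings a distant candidate within distance $d$ of the unknown
center, or brings a nearby candidate closer to it. Figure~\ref{fig:example} shows
an example.

\begin{lemma}\label{lem:step}
Let $d\ge1$, and let $\pi_c,\pi_g\in\Scal_n(\Sigma)$ satisfy
$\dist(\pi_c,\pi_g)>d$. In $\Ocal(n\log n+d^2n)$ time, one can compute a set
$P=P(\pi_c,\pi_g)$ of at most $16d^2$ permutations with the following property.
For every $\sigma\in\Scal_n(\Sigma)$ with $\dist(\pi_g,\sigma)\le d$, some
$\tilde\pi\in P$ satisfies
\[
  \dist(\tilde\pi,\sigma)<\min\{\dist(\pi_c,\sigma),\,d+1\}.
\]
\end{lemma}

\begin{proof}
Let $\delta=\dist(\pi_c,\pi_g)$. Apply Lemma~\ref{lem:piles} to $\pi_c$ and
$\pi_g$, and let $Z$ be the union of the piles with at least two symbols. There
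are $n-\delta$ piles, so the numbers $|K|-1$ sum to $\delta$ over all piles $K$.
Since $|K|\le2(|K|-1)$ when $|K|\ge2$, we get $|Z|\le2\delta$.

Put $\pi_g$ into $P$. If $\delta\le2d$, also add every permutation obtained from
$\pi_c$ by moving one symbol $x\in Z$ so that its new position differs from
$\pi_g^{-1}(x)$ by at most $2d-1$. Then $|P|\le1+4d(4d-1)\le16d^2$, and $P$ can be
listed in the stated time.

Fix $\sigma$ with $\dist(\pi_g,\sigma)\le d$. If $\dist(\pi_c,\sigma)>d$, then
$\tilde\pi=\pi_g$ works. So assume $\dist(\pi_c,\sigma)\le d$, which gives
$\delta\le2d$ by the triangle inequality. Let $L_c$ be any longest common
subsequence of $\pi_c$ and $\sigma$, and let $L_g$ be one of $\pi_g$ and $\sigma$.

\smallskip
\emph{Which symbol to move.}
As $|L_g|\ge n-d>n-\delta$, two symbols of $L_g$ lie in the same pile. Their order
in $\sigma$ is their order in $\pi_g$, and hence the opposite of their order in
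$\pi_c$. So they are not both in $L_c$, and one of them is a symbol
$x\in(Z\cap L_g)\setminus L_c$.

\smallskip
\emph{Where to move it.}
In $\pi_c$, move $x$ directly behind the last symbol of $L_c$ that precedes $x$ in
$\sigma$, or to the front if there is no such symbol. Call the result $\tilde\pi$.
Then $L_c\cup\{x\}$ is a common subsequence of $\tilde\pi$ and $\sigma$, so
$\dist(\tilde\pi,\sigma)<\dist(\pi_c,\sigma)\le d$. The symbol $x$ lies in
$L_c\cup\{x\}$, of size at least $n-(d-1)$, and in $L_g$, of size at least $n-d$.
Applying Observation~\ref{obs:shift} to both gives
\[
  |\tilde\pi^{-1}(x)-\pi_g^{-1}(x)|
  \le|\tilde\pi^{-1}(x)-\sigma^{-1}(x)|+|\sigma^{-1}(x)-\pi_g^{-1}(x)|
  \le(d-1)+d.
\]
Therefore $\tilde\pi\in P$.
\end{proof}

\begin{figure}[ht]
\[
\begin{array}{r|ccccccc}
\text{pile} & 1&1&2&3&3&4&5\\
\pi_c  & B&A&C&G&D&E&F\\ \hline
\pi_g  & A&B&C&D&E&F&G\\
\sigma & B&A&C&D&E&F&G
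\end{array}
\]
\caption{Lemma~\ref{lem:step} with $d=1$ and $\delta=2$. The top row gives the
pile of each symbol of $\pi_c$, so $Z=\{A,B,D,G\}$. The six symbols of
$L_g=ACDEFG$ fall into five piles, with $D$ and $G$ in the same one. The
subsequence $L_c=BACDEF$ misses $G$, and moving $G$ behind $F$ turns $\pi_c$ into
$\sigma$.}
\label{fig:example}
\end{figure}

It remains to iterate the rule.

\mainthm*

\begin{proof}
If $d=0$, the answer is YES exactly when $m\le k$. So let $k,d,m\ge1$. We run the
following procedure with all $k$ candidates equal to an arbitrary member of $\Pi$
and with budget $b=k(d+1)$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Procedure} $\textsc{Search}(\sigma_1,\dots,\sigma_k;\,b)$
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If every permutation in $\Pi$ is within distance $d$ of some $\sigma_i$,
      accept.
\item If $b=0$, reject.
\item Choose $\pi_g\in\Pi$ with $\dist(\sigma_i,\pi_g)>d$ for all $i\in[k]$.
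\item For each $i\in[k]$ and each $\tilde\pi\in P(\sigma_i,\pi_g)$, recurse with
      $\tilde\pi$ in place of $\sigma_i$ and with budget $b-1$. Accept if one of
      these calls accepts, and reject otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

The procedure accepts only after it has found a solution. Conversely, let
$\sigma_1^*,\dots,\sigma_k^*$ be a solution, and define the measure of a call as
\[
  \mu=\sum_{i=1}^k\min\{\dist(\sigma_i,\sigma_i^*),\,d+1\}.
\]
We show by induction on $b$ that every call with $\mu\le b$ accepts. This
suffices, because $\mu\le k(d+1)$ always holds. If the call does not accept in
Step~1, then the candidates are not the solution, so $b\ge\mu\ge1$ and Step~3 is
reached. The guide $\pi_g$ is within distance $d$ of some $\sigma_i^*$. By
Lemma~\ref{lem:step} with $\pi_c=\sigma_i$ and $\sigma=\sigma_i^*$, some
$\tilde\pi\in P(\sigma_i,\pi_g)$ decreases the $i$-th term of $\mu$. The
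corresponding recursive call has measure at most $b-1$, and it accepts by
induction.

The search tree has depth at most $k(d+1)$, and each node has at most $16kd^2$
children. Hence it has $\Ocal\bigl((16kd^2)^{k(d+1)}\bigr)$ nodes. By
Lemmas~\ref{lem:piles} and~\ref{lem:step}, each node takes
$\Ocal(kmn\log n+kd^2n)$ time. The total is
$2^{\Ocal(kd\log(k+d))}\cdot mn\log n$.
\end{proof}

\subsection{Lower Bound for a Single Center}\label{sec:lower}

In \cstring, we are given strings $s_1,\dots,s_m\in[q]^\ell$ and an integer $d$,
and we ask for a string in $[q]^\ell$ within Hamming distance $d$ of all of them.
Lokshtanov, Marx, and Saurabh~\cite[Theorem~3.1]{LMS18} proved that, under ETH,
instances $I$ of this problem cannot be solved in
$2^{o(d\log d)}\cdot|I|^{\Ocal(1)}$ time. Our reduction records a letter by the
position of a marker, as Bai et al.\ do for vertices in their W[1]-hardness proof
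for Ulam $k$-median~\cite{BFG+26}.

\lowerthm*

\begin{proof}
Take an instance of \cstring. We may assume that $d\le\ell$ and $q\le m\ell$. For
each $i\in[\ell]$, create a marker symbol $c_i$ and a row of $(2d+1)q$ further
symbols in a fixed order. For $s\in[q]^\ell$, obtain the permutation $f(s)$ by
inserting each $c_i$ behind the first $(2d+1)\,s[i]$ symbols of row $i$ and
concatenating the rows. The position of $c_i$ in $f(s)$ depends only on $i$ and
the letter $a=s[i]$; call it $p_i(a)$. For fixed $i$, distinct letters give
positions at least $2d+1$ apart. We output $\Pi=\{f(s_1),\dots,f(s_m)\}$ with the
same $d$. This takes polynomial time, so it suffices to show that the instances
are equivalent.

If $s$ solves the string instance, then moving at most $d$ markers turns $f(s)$
into any $f(s_j)$. So $f(s)$ is a center.

Conversely, let $\sigma$ be a center. For each $i$, at most one letter $a$
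satisfies $|p_i(a)-\sigma^{-1}(c_i)|\le d$. Let $s[i]$ be this letter, or an
arbitrary letter if there is none. Fix $j$ and a longest common subsequence $L$ of
$\sigma$ and $f(s_j)$. If $c_i\in L$, then $s[i]=s_j[i]$ by
Observation~\ref{obs:shift}. As $L$ misses at most $d$ symbols, $s$ and $s_j$
differ in at most $d$ positions.
\end{proof}

\section{Conclusion}

The fixed-parameter tractability of \kcenter{} follows from two elementary facts.
A common subsequence with more symbols than there are piles meets some pile twice,
and the symbols of a long common subsequence have nearly the same positions in
both permutations.

For one center, Theorems~\ref{thm:main} and~\ref{thm:lower} determine the
dependence on $d$ under ETH. For several centers, our algorithm guesses a cluster
in each step, which contributes a factor $k^{\Ocal(kd)}$. Can this factor be
avoided, giving a running time of $2^{\Ocal(kd\log(d+1))}\cdot(mn)^{\Ocal(1)}$?

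\end{document}
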